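\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{mechanism}{Mechanism}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Top}{\operatorname{Top}}
\newcommand{\fair}{\operatorname{fair}}
\newcommand{\exc}{\operatorname{exc}}

\begin{document}

\title{Improved Fairness Bounds for Deterministic Tournament Voting Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fairness ratio of deterministic $k$-tournament rules, which see only the aggregate rankings of sets of at most $k$ candidates.
The case $k=2$ gives the weighted-tournament rules.
The fairness ratio strengthens metric distortion: one winner must approximately minimize the sum of the $s$ largest voter costs for every $s$ at once.
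The optimal ratio with full rankings is $3$.
For tournament rules, the best known bound has been the ratio $5$ of Copeland, due to Goel et al.~[EC 2017], and Munagala and Wang~[EC 2019] showed that their rule with smaller distortion does not improve it.
We introduce the Gap-Climbing rule, which achieves fairness ratio at most $4.6$ from pairwise comparisons and at most $4.2$ for $k\ge26$.
We also prove a lower bound of $4$ for every fixed $k$.
Thus the optimal fairness ratio stays away from $3$, although the optimal distortion tends to $3$ as $k$ grows.
For the related ratio that measures the voters' excess costs, our bounds match: the optimum is exactly $16/5$ for every $k\ge26$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A candidate with small total cost may still serve some voters badly.
In the metric model of Anshelevich et al.~\cite{abeps}, the cost of a candidate to a voter is the distance between them, and a voting rule sees only the rankings that these distances induce.
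The \emph{distortion} of a rule is its worst-case approximation ratio for the total cost.
Goel et al.~\cite{gkm} proposed the stronger \emph{fairness ratio}, which compares the total cost of the $s$ worst-off voters with its optimum, simultaneously for all $s$.
A bound on this ratio applies to every monotone symmetric norm of the costs.
For deterministic rules with full rankings, the two measures have the same optimum, namely $3$~\cite{ghs}.

Many classical rules use much less than full rankings.
A \emph{weighted-tournament rule}, or \emph{C2 rule}, knows only how many voters prefer each candidate to each other candidate.
Charikar et al.~\cite{crtw} introduced the larger class of \emph{$k$-tournament rules}, which know how the voters rank each set of $k$ candidates in aggregate.
The distortion of these rules has improved steadily.
For $k=2$, the bound of $5$ for Copeland~\cite{abeps} was lowered to $2+\sqrt5$ by Munagala and Wang~\cite{mw}, to $3.9312$ by Charikar et al.~\cite{crtw}, and to $1+2\sqrt2\approx3.8284$ by Lin and Wang~\cite{lw}.
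As $k$ grows, the optimal distortion tends to $3$~\cite{crtw}.

The fairness ratio has not followed.
Goel et al.~\cite{gkm} proved that Copeland has fairness ratio $5$.
Munagala and Wang~\cite{mw} asked whether their weighted uncovered set improves this bound too, and showed that selecting an arbitrary member of the set gives ratio at least $5$ for every choice of its parameter.
The fairness ratio exceeds the distortion by at most $2$~\cite{ghk}, but this gives nothing below $5$ either.
To our knowledge, no upper bound below $5$ was known for any $k$, and the only lower bounds were those for distortion, such as $3.1828$ for $k=2$~\cite{lw}.

Two questions therefore remain.
Can a deterministic tournament rule be fairer than Copeland?
Does the optimal fairness ratio of $k$-tournament rules tend to $3$, as their distortion does?
We answer the first question positively and the second negatively.

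\subsection{Our Contributions}

We introduce the \emph{Gap-Climbing rule}.
With pairwise comparisons alone, it runs in polynomial time and has fairness ratio at most $23/5=4.6$ (Section~\ref{sec:upper}).
The difficulty is to protect very small groups of voters, because the relevant pairwise weights can then lie at arbitrarily many scales.
We identify a pairwise obstruction to fairness at a given scale, which we call a \emph{gap}.
The rule starts from a candidate who is good for large groups and moves along gaps until none is left.
The main lemma shows that a chain of gaps changes the relevant preferences of only a small fraction of the voters, however long the chain is.
Hence the process stops, and the guarantee for large groups survives.
For $k\ge26$, a better starting candidate gives fairness ratio at most $21/5=4.2$ (Section~\ref{sec:larger}).

We then prove that every deterministic $k$-tournament rule has fairness ratio at least $4$, for every fixed $k$ (Section~\ref{sec:lower}).
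A recursive construction gives every candidate an obstruction at some scale, and a moment-matching argument hides the harmful profile from all $k$-wise statistics.
Since $4>1+2\sqrt2$, the optimal fairness ratio of C2 rules is strictly larger than their optimal distortion.
There is no such separation with full rankings.

Our upper bounds hold in a stronger form, for the \emph{excess ratio}, which measures how much more each voter pays for the winner than for an alternative.
Its optimum with full rankings is $2$, and we show that its optimum for $k$-tournament rules is exactly $16/5$ for every $k\ge26$.
We do not determine the exact optimal fairness ratio.
It lies in $[4,4.6]$ for all $k\ge2$ and in $[4,4.2]$ for $k\ge26$.

\subsection{Additional Related Work}

Our cost comparisons and lower-bound metrics use the biased-metric framework of Charikar and Ramakrishnan~\cite{cr} and Charikar et al.~\cite{crww}.
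Lin and Wang~\cite{lw} certify the cut inequalities of~\cite{crtw} by reachability in a graph defined by ratios of pairwise weights.
Our gaps are obstructions to reachability in their graphs.
Our two starting candidates come from the weighted uncovered set~\cite{mw} and from the Simultaneous Lottery Veto rule of~\cite{crtw}.
The latter combines stable lotteries~\cite{cjmw} with the simultaneous veto of Kizilkaya and Kempe~\cite{kk}.
Charikar et al.~\cite{crtw} deal with nearly unanimous comparisons by pruning candidates in advance, whereas we climb along gaps afterwards.

Halpern et al.~\cite{hht} showed that rankings of small subsets do not determine the winners of rules such as Plurality.
Our lower bound similarly hides who is ranked last, and it uses the standard technique of matching moments.
For other information models, see the survey of Anshelevich et al.~\cite{survey}.
Hastings and Ramakrishnan~\cite{hr} study the relation between distortion and fairness for matchings.

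\section{Preliminaries}\label{sec:preliminaries}

An election has a set $V$ of $n$ voters, a set $C$ of $m$ candidates, and a profile $\sigma$ consisting of one strict ranking $\succ_v$ of $C$ for each voter $v$.
We write $c\succeq_v c'$ if $c\succ_v c'$ or $c=c'$.
Probabilities refer to a uniformly random voter $v$ unless stated otherwise.
Let $w_{cc'}=\Pr[c\succ_v c']$.
In particular, $w_{cc}=0$, and $w_{cc'}+w_{c'c}=1$ for $c\ne c'$.
Transitivity of the rankings gives
\begin{equation}
    w_{cc''}\le w_{cc'}+w_{c'c''}\qquad\text{for all }c,c',c''\in C.
    \label{eq:triangle}
\end{equation}

The \emph{$k$-tournament} of $\sigma$ records $\Pr[c_1\succ_v\cdots\succ_v c_h]$ for every sequence of $h\le k$ distinct candidates.
A deterministic \emph{$k$-tournament rule} chooses a winner from this information, for any number of candidates.
Every $k$-tournament rule is also a $(k+1)$-tournament rule.

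A pseudo-metric $d$ on $V\cup C$ is \emph{consistent} with $\sigma$ if $d(v,c)\le d(v,c')$ whenever $c\succ_v c'$.
The cost vector of candidate $c$ is $d_c=(d(v,c))_{v\in V}$.
For a nonnegative vector $z\in\mathbb R^V$ and $t\in\{\frac1n,\frac2n,\ldots,1\}$, let $\Top_t(z)$ be the sum of the $tn$ largest entries of $z$, divided by $n$.
This function is monotone and subadditive in $z$, and
\begin{equation}
    \Top_t(z)=\int_0^\infty\min\{t,\Pr[z_v>u]\}\,du.
    \label{eq:top}
\end{equation}

The \emph{fairness ratio} $\fair(f)$ and the \emph{excess ratio} $\exc(f)$ of a rule $f$ are the smallest values in $[0,\infty]$ such that
\begin{align*}
    \Top_t(d_j)&\le\fair(f)\cdot\Top_t(d_i),
    &
    \Top_t\bigl((d_j-d_i)_+\bigr)&\le\exc(f)\cdot\Top_t(d_i)
\end{align*}
for every profile with winner $j$, every consistent $d$, every $i\in C$, and every $t$.
Here the positive part is taken coordinatewise.
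Restricting the first inequality to $t=1$ defines the distortion.
By subadditivity,
\begin{equation}
    \fair(f)\le1+\exc(f).
    \label{eq:fair-excess}
\end{equation}

With full rankings, Gkatzelis et al.~\cite{ghs} find a candidate $j$ and a permutation $M$ of the voters such that each voter $v$ weakly prefers $j$ to the favorite of $M(v)$.
This gives $d(v,j)-d(v,i)\le2d(M(v),i)$, and hence excess ratio $2$ and fairness ratio $3$.
Both values are optimal, since every deterministic rule has distortion at least $3$~\cite{abeps}.

Finally, for a set $I\subseteq C$ with $i\in I$ and $j\notin I$, define
\begin{align*}
    Q_j(I)&=\Pr[c\succ_v j\text{ for all }c\in I],
    &
    P_i(I)&=\Pr[c\succ_v i\text{ for some }c\notin I].
\end{align*}
A tournament rule cannot observe these quantities, but they satisfy
\begin{equation}
    Q_j(I)\le w_{cj}\quad\text{for }c\in I,
    \qquad\qquad
    P_i(I)\ge w_{ci}\quad\text{for }c\notin I.
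    \label{eq:cut-pairwise}
\end{equation}

\section{Upper Bound for Deterministic C2 Rules}\label{sec:upper}

Our starting candidate belongs to a weighted uncovered set of Munagala and Wang~\cite{mw}.
For $c\in C$, let $N(c)=\{c\}\cup\{c':w_{cc'}\ge\frac49\}$.

\begin{mechanism}[Weighted Uncovered Start]\label{mech:uncovered}
Select a candidate $j_0$ maximizing $|N(j_0)|$, with ties broken in a fixed order.
\end{mechanism}

\begin{lemma}[cf.~\cite{mw}]\label{lem:uncovered}
For every $i\in C$, there is a candidate $\ell$ with $w_{\ell j_0}\le\frac59$ and $\Pr[\ell\succeq_v i]\ge\frac59$.
\end{lemma}

\begin{proof}
Every $\ell\in N(j_0)$ satisfies the first inequality.
If none satisfies the second, then $i\notin N(j_0)$ and $w_{i\ell}>\frac49$ for all $\ell\in N(j_0)$.
Hence $N(i)\supseteq N(j_0)\cup\{i\}$, contradicting the choice of $j_0$.
\end{proof}

As recalled in the introduction, membership in the weighted uncovered set does not by itself give fairness ratio below $5$.
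We add a second phase that repairs the starting candidate.

\subsection{The Gap-Climbing Rule}

\begin{definition}[Gap]
Let $\Lambda\ge4$ and $p\ge0$.
An ordered pair $(i,j)$ of distinct candidates is a \emph{$(\Lambda,p)$-gap} if, for every $c\in C$,
\[
    w_{cj}\le\Lambda p\quad\Longrightarrow\quad w_{ci}\le p.
\]
\end{definition}

Taking $c=j$ shows that a gap satisfies $w_{ji}\le p$.
Thus, when $p$ is small, almost all voters prefer $i$ to $j$.
Lin and Wang~\cite{lw} consider the graph with an arc $c\to c'$ whenever $w_{c'j}\le\Lambda w_{ci}$.
For a gap with $p<\frac1{\Lambda+1}$, the set $\{c:w_{cj}\le\Lambda p\}$ contains $j$, omits $i$, and has no outgoing arc in that graph.

\begin{mechanism}[Gap-Climbing Rule]\label{mech:climb}
Given parameters $\Lambda,\theta$ and a starting candidate $j_0$, set $j=j_0$.
While there are $i\in C$ and $p\le\theta$ such that $(i,j)$ is a $(\Lambda,p)$-gap, replace $j$ by the first such $i$ in a fixed order.
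Select the final candidate $j$.
\end{mechanism}

If $(i,j)$ is a $(\Lambda,p)$-gap, it remains a gap after $p$ is lowered to $\max\{w_{ci}:w_{cj}\le\Lambda p\}$.
It therefore suffices to test the $m$ values $p=w_{ci}$, and each move takes polynomial time.

\begin{theorem}\label{thm:pairwise}
The Gap-Climbing rule with $\Lambda=9$ and $\theta=\frac1{14}$, started by Mechanism~\ref{mech:uncovered}, is a polynomial-time deterministic C2 rule.
It has excess ratio at most $\frac{18}5$ and fairness ratio at most $\frac{23}5$.
\end{theorem}

We first show that climbing stops close to its starting point.
We then convert the absence of gaps into a comparison of costs.

\subsection{Chains of Gaps}

Throughout this subsection, fix $\kappa\in(1,\Lambda)$ such that
\begin{equation}
    1+\frac{\kappa}{\Lambda-\kappa}\le\kappa.
    \label{eq:kappa}
\end{equation}
We will use $(\Lambda,\kappa)=(9,\frac76)$ and $(\Lambda,\kappa)=(4,2)$.
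Along a chain of gaps, \eqref{eq:triangle} bounds the weight between the endpoints by the sum of the parameters $p$.
The next lemma replaces this sum by a maximum.

\begin{lemma}\label{lem:chain}
Let $c_0,\ldots,c_h$ be candidates, not necessarily distinct, with $h\ge1$.
If $(c_s,c_{s+1})$ is a $(\Lambda,p_s)$-gap for every $s<h$, then
\[
    w_{c_hc_0}\le\kappa\max_{s<h}p_s.
\]
\end{lemma}

\begin{proof}
We use induction on $h$.
Let $s$ be the smallest index with $w_{c_hc_{s+1}}\le\Lambda p_s$.
Such an index exists, because $s=h-1$ qualifies.
The gap $(c_s,c_{s+1})$ gives $w_{c_hc_s}\le p_s$.
If $s=0$, this proves the claim, and in particular it covers $h=1$.

Otherwise, choose $r<s$ maximizing $p_r$.
The induction hypothesis gives $w_{c_sc_0}\le\kappa p_r$ and $w_{c_sc_{r+1}}\le\kappa p_r$, where the second bound is trivial if $r+1=s$.
By the minimality of $s$ and \eqref{eq:triangle},
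\[
    \Lambda p_r<w_{c_hc_{r+1}}\le w_{c_hc_s}+w_{c_sc_{r+1}}\le p_s+\kappa p_r.
\]
Hence $p_r<p_s/(\Lambda-\kappa)$.
Using \eqref{eq:triangle} again, followed by \eqref{eq:kappa}, we obtain
\[
    w_{c_hc_0}\le p_s+\kappa p_r\le\left(1+\frac{\kappa}{\Lambda-\kappa}\right)p_s\le\kappa p_s.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:climb}
Suppose that $(\kappa+1)\theta<1$.
Then Mechanism~\ref{mech:climb} stops after at most $m-1$ moves, and its output $j$ has the following properties:
\begin{enumerate}
    \item $w_{j_0j}\le\kappa\theta$;
    \item if $i\in I\subseteq C\setminus\{j\}$ and $P_i(I)\le\theta$, then $Q_j(I)\le\Lambda P_i(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Read backwards, the visited candidates form a chain of gaps with parameters at most $\theta$.
Suppose that some candidate is visited twice.
Then there is such a chain $c_0,\ldots,c_h$ with $c_h=c_0$, and necessarily $h\ge2$.
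Lemma~\ref{lem:chain} gives $w_{c_{h-1}c_0}\le\kappa\theta$, and the last gap gives $w_{c_0c_{h-1}}\le\theta$.
Since $c_{h-1}\ne c_0$, these two weights sum to one, a contradiction.
Thus the process stops after at most $m-1$ moves.
Property (1) is trivial if no move is made, and otherwise follows from Lemma~\ref{lem:chain} applied to the whole chain.

For property (2), let $p=P_i(I)\le\theta$ and suppose that $Q_j(I)>\Lambda p$.
By \eqref{eq:cut-pairwise}, every candidate $c$ with $w_{cj}\le\Lambda p$ lies outside $I$, and therefore satisfies $w_{ci}\le p$.
Thus $(i,j)$ is a $(\Lambda,p)$-gap, and the process would not have stopped at $j$.
\end{proof}

\subsection{Comparing the Largest Costs}\label{subsec:compare}

Fix a consistent pseudo-metric $d$ and two candidates $i,j$.
If $d(i,j)=0$, their cost vectors are equal, so we may rescale and assume that $d(i,j)=1$.
As in the biased-metric framework~\cite{cr,crww}, define
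\[
    x_c=d(c,i),\qquad
    A_v=\min\{x_c:j\succeq_v c\},\qquad
    B_v=2d(v,i).
\]
If $j\succeq_v c$, then $d(v,j)\le d(v,c)\le d(v,i)+x_c$.
Hence
\begin{equation}
    \bigl(d(v,j)-d(v,i)\bigr)_+\le A_v\le1.
    \label{eq:excess-A}
\end{equation}
Similarly, $c\succeq_v c'$ gives $x_c\le d(v,i)+d(v,c')\le B_v+x_{c'}$, so
\begin{equation}
    c\succeq_v c'\quad\Longrightarrow\quad B_v\ge x_c-x_{c'}.
    \label{eq:B}
\end{equation}

Let $a(u)=\Pr[A_v>u]$ and $b(u)=\Pr[B_v>u]$.
For $u\in[0,1)$, the set $I_u=\{c:x_c\le u\}$ contains $i$ but not $j$.
The definition of $A_v$ and \eqref{eq:B} with $c'=i$ give
\begin{equation}
    a(u)=Q_j(I_u),\qquad b(u)\ge P_i(I_u).
    \label{eq:ab-cuts}
\end{equation}

The following lemma combines a weak pointwise comparison of $a$ and $b$ with a stronger comparison of their integrals.
Neither hypothesis involves $t$.

\begin{lemma}\label{lem:compare}
Let $\lambda=\frac{2\Lambda}{\Lambda+1}$, and suppose that
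\begin{enumerate}
    \item $a(u)\le\Lambda b(u)$ for every $u\in[0,1)$;
    \item $\int_\beta^{1-\beta}a(u)\,du\le\lambda\int_\beta^{1-\beta}b(u)\,du$ for every $\beta\in[0,\frac12)$.
\end{enumerate}
Then $\Top_t\bigl((d_j-d_i)_+\bigr)\le2\lambda\Top_t(d_i)$ for every $t$.
\end{lemma}

\begin{proof}
By \eqref{eq:excess-A}, it suffices to prove $\Top_t(A)\le\lambda\Top_t(B)$.
Let $\beta=\inf\{u\ge0:b(u)\le t\}$.
Then $\min\{t,b(u)\}$ equals $t$ for $u<\beta$ and equals $b(u)$ for $u>\beta$.
If $\beta\ge1$, then $\Top_t(A)\le t\le\Top_t(B)$, and we are done because $\lambda>1$.
Otherwise, \eqref{eq:top} gives
\begin{equation}
    \Top_t(B)\ge t\beta+\int_\beta^1b(u)\,du.
    \label{eq:top-B}
\end{equation}

Let $\gamma=\max\{\beta,1-\beta\}$.
We split $\Top_t(A)=\int_0^1\min\{t,a(u)\}\,du$ at $\beta$ and $\gamma$.
The interval $[0,\beta]$ contributes at most $t\beta$.
The interval $[\beta,\gamma]$ contributes at most $\lambda\int_\beta^\gamma b(u)\,du$, by hypothesis (2) if $\beta<\frac12$ and trivially otherwise.
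For the last interval, note that $1<\lambda<2$ and $(2-\lambda)\Lambda=\lambda$.
Hypothesis (1) therefore gives
\[
    \min\{t,a(u)\}\le(\lambda-1)t+(2-\lambda)a(u)\le(\lambda-1)t+\lambda b(u).
\]
Since $1-\gamma\le\beta$, the interval $[\gamma,1]$ contributes at most $(\lambda-1)t\beta+\lambda\int_\gamma^1b(u)\,du$.
The three bounds add up to $\lambda$ times the right-hand side of \eqref{eq:top-B}.
\end{proof}

It remains to check the two hypotheses for our rule.
The check of hypothesis (2) is a truncated form of the two-edge argument of Munagala and Wang~\cite{mw}.

\begin{proof}[Proof of Theorem~\ref{thm:pairwise}]
Take $\kappa=\frac76$, which satisfies \eqref{eq:kappa} and $(\kappa+1)\theta<1$.
By Lemma~\ref{lem:climb}, the rule runs in polynomial time, and its output $j$ satisfies $w_{j_0j}\le\frac1{12}$.
Fix $d$ and $i$ with $d(i,j)=1$, and let $\ell$ be given by Lemma~\ref{lem:uncovered}.
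By \eqref{eq:triangle},
\[
    w_{\ell j}\le\frac59+\frac1{12}=\frac{23}{36}<\frac9{14}.
\]
Thus the sets $V_1=\{v:\ell\succeq_v i\}$ and $V_2=\{v:j\succeq_v\ell\}$ contain at least $\frac59$ and $\frac5{14}$ of the voters, respectively.
We apply Lemma~\ref{lem:compare} with $\Lambda=9$ and $\lambda=\frac95$.

For hypothesis (1), it suffices by \eqref{eq:ab-cuts} to prove $Q_j(I_u)\le9P_i(I_u)$.
If $P_i(I_u)\le\frac1{14}$, this is Lemma~\ref{lem:climb}.
Suppose that $P_i(I_u)>\frac1{14}$.
If $\ell\in I_u$, then $Q_j(I_u)\le w_{\ell j}<\frac9{14}<9P_i(I_u)$.
If $\ell\notin I_u$, then $\ell\ne i$ and $P_i(I_u)\ge w_{\ell i}\ge\frac59$, so $9P_i(I_u)>1$.

For hypothesis (2), fix $\beta\in[0,\frac12)$.
Let $\langle y\rangle$ denote the point of $[\beta,1-\beta]$ nearest to $y$, and let $\xi=\langle x_\ell\rangle$.
By \eqref{eq:B}, we have $B_v\ge x_\ell$ on $V_1$, $B_v\ge1-x_\ell$ on $V_2$, and $B_v\ge1$ on $V_1\cap V_2$.
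Since $\langle1-x_\ell\rangle=1-\xi$, every voter satisfies
\[
    \langle B_v\rangle-\beta\ge(\xi-\beta)\mathbf 1[v\in V_1]+(1-\beta-\xi)\mathbf 1[v\in V_2].
\]
Averaging over the voters gives
\begin{equation}
    \int_\beta^{1-\beta}b(u)\,du\ge\frac59(\xi-\beta)+\frac5{14}(1-\beta-\xi).
    \label{eq:middle-b}
\end{equation}
For $\xi<u<1-\beta$, we have $x_\ell\le\xi$, so $\ell\in I_u$ and $a(u)\le w_{\ell j}<\frac9{14}$.
Therefore
\[
    \int_\beta^{1-\beta}a(u)\,du\le(\xi-\beta)+\frac9{14}(1-\beta-\xi),
\]
which is $\frac95$ times the right-hand side of \eqref{eq:middle-b}.

Lemma~\ref{lem:compare} gives excess ratio at most $\frac{18}5$, and \eqref{eq:fair-excess} gives fairness ratio at most $\frac{23}5$.
\end{proof}

\section{An Improvement for Larger Tournaments}\label{sec:larger}

The smallest value of $\Lambda$ for which \eqref{eq:kappa} has a solution is $4$.
With rankings of larger sets, we can find a starting candidate good enough to use this value.

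\begin{theorem}\label{thm:larger}
For every $k\ge26$, there is a deterministic $k$-tournament rule with excess ratio at most $\frac{16}5$ and fairness ratio at most $\frac{21}5$.
\end{theorem}

\subsection{A Starting Candidate from Stable Lotteries}

We use a variant of Simultaneous Lottery Veto~\cite{crtw}, and we include proofs of the properties that we need.

\begin{lemma}[Stable lotteries \cite{cjmw}]\label{lem:lottery}
Let $k\ge2$ and $\varnothing\ne X\subseteq C$.
There is a distribution over nonempty sets $S\subseteq X$ of size at most $k-1$ such that, for every $c\in X$,
\[
    \Pr_{v,S}[c\succ_v c'\text{ for all }c'\in S]\le\frac1k.
\]
The same statement holds with all rankings reversed.
Both distributions can be computed from the $k$-tournament.
\end{lemma}

\begin{proof}
Consider the zero-sum game in which one player chooses $c$, the other chooses $S$, and the first player receives the fraction of voters who prefer $c$ to all of $S$.
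Given a distribution of $c$, let $S$ consist of $k-1$ independent draws from it.
For each voter, a given one of $k$ independent draws is strictly better than all the others with probability at most $\frac1k$.
The minimax theorem gives the required distribution.
Each payoff involves at most $k$ candidates, so the $k$-tournament determines the game.
Reversing the rankings does not affect the argument.
\end{proof}

We call these distributions the \emph{stable lottery} and the \emph{reverse stable lottery} on $X$, choosing them in a fixed way when they are not unique.

\begin{mechanism}[Lottery Veto Start]\label{mech:veto}
Draw $S$ from the stable lottery on $C$, and give each candidate $c$ the score $y_c=\Pr_{v,S}[c\text{ is the best member of }S\text{ for }v]$.
Repeat the following round until all scores are zero.
Let $X$ be the set of candidates with positive score.
With $S$ drawn from the reverse stable lottery on $X$, let $z_c=\Pr_{v,S}[c\text{ is the worst member of }S\text{ for }v]$.
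Subtract from the score vector the largest multiple of $z$ that keeps it nonnegative.
Finally, select the first candidate $j_0$ of the set $X$ used in the last round.
\end{mechanism}

The draws serve only to define the numbers $y_c$ and $z_c$, so the mechanism is deterministic.
Each round removes a candidate from $X$, so there are at most $m$ rounds.

\begin{lemma}\label{lem:veto}
If $i\in I\subseteq C\setminus\{j_0\}$, then $Q_{j_0}(I)\le P_i(I)+\frac2k$.
\end{lemma}

\begin{proof}
Let $Y$ be the total initial score of the candidates outside $I$.
If the best member of $S$ for a voter lies outside $I$, then either it is preferred to $i$, or $i$ is preferred to all of $S$.
Lemma~\ref{lem:lottery} therefore gives $Y\le P_i(I)+\frac1k$.

Now consider any round.
Since scores never increase, $j_0$ belongs to the set $X$ of this round.
Suppose that a voter prefers all of $I$ to $j_0$.
Then either the voter's worst member of $S$ lies outside $I$, or the voter prefers all of $S$ to $j_0$.
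The reversed form of Lemma~\ref{lem:lottery} gives $\sum_{c\notin I}z_c\ge Q_{j_0}(I)-\frac1k$.

The initial scores sum to one, as do the entries of each vector $z$.
The multiples used in the rounds thus sum to one, and $Y\ge Q_{j_0}(I)-\frac1k$.
The two bounds on $Y$ prove the lemma.
\end{proof}

\subsection{Proof of the Improved Bound}

\begin{proof}[Proof of Theorem~\ref{thm:larger}]
It suffices to consider $k=26$.
Choose $j_0$ by Mechanism~\ref{mech:veto}, and run Mechanism~\ref{mech:climb} with $\Lambda=4$ and $\theta=\frac1{13}$.
Lemma~\ref{lem:climb} applies with $\kappa=2$, so the output $j$ satisfies $w_{j_0j}\le\frac2{13}$.

We first show that, whenever $i\in I\subseteq C\setminus\{j\}$,
\begin{equation}
    Q_j(I)\le P_i(I)+\frac3{13}.
    \label{eq:additive}
\end{equation}
If $j_0\in I$, then $Q_j(I)\le w_{j_0j}\le\frac2{13}$.
Otherwise, a voter who prefers all of $I$ to $j$ either prefers all of $I$ to $j_0$ or prefers $j_0$ to $j$.
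Hence $Q_j(I)\le Q_{j_0}(I)+\frac2{13}$, and Lemma~\ref{lem:veto} gives \eqref{eq:additive}.

Fix $d$ and $i$ with $d(i,j)=1$, and use the notation of Section~\ref{subsec:compare}.
We apply Lemma~\ref{lem:compare} with $\Lambda=4$ and $\lambda=\frac85$.
The inequality $Q_j(I_u)\le4P_i(I_u)$ follows from Lemma~\ref{lem:climb} if $P_i(I_u)\le\frac1{13}$, and from \eqref{eq:additive} otherwise.
By \eqref{eq:ab-cuts}, this proves hypothesis (1).

For hypothesis (2), let $\bar a$ and $\bar b$ be the averages of $a$ and $b$ over $[\beta,1-\beta]$.
Equations \eqref{eq:ab-cuts} and \eqref{eq:additive} give $\bar a\le\bar b+\frac3{13}$.
By \eqref{eq:B}, a voter with $B_v<1-u$ prefers every member of $I_u$ to $j$.
Thus $a(u)\ge1-b(1-u)$ for all but finitely many $u\in(0,1)$.
The interval is symmetric about $\frac12$, so $\bar a\ge1-\bar b$.
The two inequalities imply $\bar b\ge\frac5{13}$, and hence
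\[
    \bar a\le\bar b+\frac3{13}\le\frac85\,\bar b.
\]
Lemma~\ref{lem:compare} gives excess ratio at most $\frac{16}5$, and \eqref{eq:fair-excess} gives fairness ratio at most $\frac{21}5$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We now show that the threshold $\Lambda=4$ in \eqref{eq:kappa} is a real barrier for every fixed $k$.

\begin{theorem}\label{thm:lower}
For every $k\ge2$, every deterministic $k$-tournament rule has fairness ratio at least $4$ and excess ratio at least $\frac{16}5$.
\end{theorem}

Together with Theorem~\ref{thm:larger}, this determines the optimal excess ratio for all $k\ge26$.
In our construction, the candidates lie on a long cycle, and voters rank them in cyclic order except for some intervals that they move to the bottom.
We first choose these intervals and their weights.
We then build several profiles with the same $k$-tournament, such that every candidate is a bad choice in one of them.

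\subsection{A Recursive System of Blocks}

We write $[r,s]$ for an interval of integers.

\begin{lemma}\label{lem:blocks}
For every rational $\Lambda\in(1,4)$, there are an integer $L$, positive rational weights $\varepsilon_1,\ldots,\varepsilon_L$ summing to one, and intervals $K_1,\ldots,K_L\subseteq[1,L]$, called \emph{blocks}, with the following properties.
The right endpoint of $K_s$ is $s$, and $K_L=[1,L]$.
For each $s<L$, there is an index $\tau_s\in[s+1,L]$ such that
\begin{enumerate}
    \item $K_s$ is the only block $K_r$ with $s\in K_r$ and $r<\tau_s$;
    \item the blocks $K_r$ with $s+1\in K_r$ and $r\le\tau_s$ have total weight at least $\Lambda\varepsilon_s$.
\end{enumerate}
Moreover, the blocks containing $1$ have total weight at least $\Lambda\varepsilon_L$.
\end{lemma}

\begin{proof}
We construct systems of length $L=2^h$ that satisfy (1) and (2), with $K_L=[1,L]$ and $\varepsilon_L=1$, and we normalize the weights at the end.
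Let $Y_h$ be the total weight of the blocks containing $1$.
For $h=0$, there is a single block and $Y_0=1$.

Given the system for $h$, place one copy on $[1,L]$ and another on $[L+1,2L]$.
Multiply all weights in the left copy by $Y_h/\Lambda$.
Extend the last block of the right copy to $[1,2L]$, and set $\tau_L=2L$.
The other indices $\tau_s$ are inherited from the two copies.

For $s<L$, properties (1) and (2) involve only blocks of the left copy, and they are preserved by scaling.
For $L<s<2L$, they involve only blocks of the right copy and only membership of points in $[L+1,2L]$, which has not changed.
For $s=L$, the only blocks containing $L$ are $K_L$ and $K_{2L}$, which gives (1).
The blocks containing $L+1$ have total weight $Y_h=\Lambda\varepsilon_L$, which gives (2).

The blocks containing $1$ in the new system are those of the left copy that contain $1$, together with $K_{2L}$.
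Hence $Y_{h+1}=1+Y_h^2/\Lambda$.
Since $Y_h\ge1$,
\[
    Y_{h+1}-Y_h=\left(1-\frac{Y_h}2\right)^2+\left(\frac1\Lambda-\frac14\right)Y_h^2\ge\frac1\Lambda-\frac14>0.
\]
Thus $Y_h\ge\Lambda$ for some $h$.
Dividing all weights of that system by their sum completes the proof.
\end{proof}

\subsection{Profiles with the Same Tournament}

Fix a system from Lemma~\ref{lem:blocks} and an integer $N\ge2$.
The candidate set is $C=\mathbb Z_N\times[1,L]$, and we call $\{g\}\times[1,L]$ \emph{segment} $g$.
Each segment carries its own copy of the blocks.

Given a set of \emph{active} segments, generate a random ranking as follows.
Choose $g_0\in\mathbb Z_N$ uniformly, and list the segments in the order $g_0,g_0+1,\ldots,g_0-1$, each in increasing order of position.
In each active segment, independently choose one block, taking $K_s$ with probability $\varepsilon_s$.
Move the members of all chosen blocks to the bottom of the list, preserving their relative order.

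We want a profile in which a given segment, when active, is usually the only active segment.
The next lemma lets us conceal this property.

\begin{lemma}\label{lem:moments}
For every $k\ge2$ and $\eta>0$, there are finitely supported distributions $\mu$ on $(0,1]$ and $\mu'$ on $[0,1]$, with rational support points and probabilities, such that $\mu'(\{0\})\ge1-\eta$ and
\[
    \mathbb E_{\rho\sim\mu}[\phi(\rho)]=\mathbb E_{\rho\sim\mu'}[\phi(\rho)]
\]
for every polynomial $\phi$ of degree at most $k$.
Moreover, $\mu$ is not concentrated at $1$.
\end{lemma}

\begin{proof}
Take $\rho_0=0$, a rational $\rho_1\in(0,\frac1{k+1})$, and $\rho_h=\frac h{k+1}$ for $2\le h\le k+1$.
Let
\[
    \omega_h=\prod_{r\ne h}\frac1{\rho_r-\rho_h}\qquad(0\le h\le k+1).
\]
The sign of $\omega_h$ is $(-1)^h$.
Up to sign, $\sum_h\omega_h\phi(\rho_h)$ is the coefficient of degree $k+1$ in the Lagrange interpolant of $\phi$ at these $k+2$ points.
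It therefore vanishes when $\phi$ has degree at most $k$.

Let $\mu'$ and $\mu$ give $\rho_h$ probability proportional to $|\omega_h|$, for even and odd $h$ respectively.
Taking $\phi=1$ shows that the two normalizing constants agree, so the stated expectations agree.
As $\rho_1\to0$, we have $\omega_0\to\infty$, while $\omega_h$ stays bounded for $h\ge2$.
Thus $\mu'(\{0\})\ge1-\eta$ for small $\rho_1$.
Finally, $\mu$ gives positive probability to $\rho_1<1$.
\end{proof}

Fix a rational $\eta\in(0,1)$ and the distributions of Lemma~\ref{lem:moments}.
Define a ranking distribution $\sigma$ by drawing $\rho$ with probability proportional to $\mu(\{\rho\})/\rho$ and making each segment active independently with probability $\rho$.
Let $\bar\rho\in(0,1)$ be the mean of this $\rho$, which does not depend on $N$.
Each segment is active with probability $\bar\rho$.
By Bayes' rule, conditional on a given segment being active, $\rho$ has distribution $\mu$.

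For each segment $g$, define a distribution $\sigma^g$ as follows.
With probability $1-\bar\rho$, sample from $\sigma$ conditional on $g$ being inactive.
With probability $\bar\rho$, make $g$ active, draw $\rho$ from $\mu'$, and make each other segment active independently with probability $\rho$.

\begin{lemma}\label{lem:same}
All distributions $\sigma^g$ induce the same $k$-tournament.
In each of them, every segment is active with probability $\bar\rho$.
\end{lemma}

\begin{proof}
The distributions $\sigma$ and $\sigma^g$ agree on whether $g$ is active, and they agree conditional on $g$ being inactive.
Suppose that $g$ is active.
Given $\rho$, the probability of any activity pattern on at most $k$ other segments is a polynomial in $\rho$ of degree at most $k$.
Its expectation is the same under $\mu$ and $\mu'$.
Thus any $k$ segments have the same joint activity distribution under $\sigma$ and $\sigma^g$.
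The relative order of $k$ candidates depends only on $g_0$, the activity of their segments, and the blocks chosen in those segments.
Hence $\sigma^g$ induces the $k$-tournament of $\sigma$.
\end{proof}

All probabilities are rational, so the distributions $\sigma^g$ can be realized by finite electorates of a common size $n$.
We may replace $n$ by any multiple.

\subsection{Proof of the Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:same}, a deterministic $k$-tournament rule selects the same candidate $j$ on all the profiles $\sigma^g$.
Let $g$ be the segment containing $j$, and consider the profile $\sigma^g$.
We compare $j$ with its predecessor $i$ on the cycle, and define a set $R$ and a weight $\varepsilon$ in two cases:
\begin{enumerate}
    \item If $j=(g,s+1)$ with $1\le s<L$, let $i=(g,s)$, $R=\{g\}\times[s+1,\tau_s]$, and $\varepsilon=\varepsilon_s$.
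    \item If $j=(g,1)$, let $i=(g-1,L)$, $R=\{g\}\times[1,L]$, and $\varepsilon=\varepsilon_L$.
\end{enumerate}
In both cases, $j\in R$ and $i\notin R$.
By Lemma~\ref{lem:blocks}, the blocks of segment $g$ that contain $j$ and end in $R$ have total weight at least $\Lambda\varepsilon$.

We use a biased metric~\cite{cr}.
Set $x_i=0$, $x_c=2$ for $c\in R$, and $x_c=1$ for every other candidate.
Let $r_v=1$ if voter $v$ prefers some member of $R$ to $i$, and let $r_v=\frac12$ otherwise.
Then $x_c-x_{c'}\le2r_v$ whenever $c\succeq_v c'$.
Define
\[
    d(v,c)=r_v+\min\{x_{c'}:c\succeq_v c'\}.
\]
These distances are consistent with the rankings, and $d(v,i)=r_v$.
They also satisfy $d(v,c)\le r_v+x_c$ and $d(v',c)\ge x_c-r_{v'}$, so for all voters $v,v'$ and candidates $c,c'$,
\[
    d(v,c')+d(v',c')+d(v',c)\ge r_v+r_{v'}+(x_c-r_{v'})\ge d(v,c).
\]
Consequently, the shortest-path metric of the weighted complete bipartite graph on $V\cup C$ extends $d$.

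We next bound the fraction of voters with $r_v=1$.
In case (1), $i$ precedes $R$ in the initial list.
A member of $R$ can overtake $i$ only if the chosen block of segment $g$ contains $i$ and ends before $\tau_s$.
By Lemma~\ref{lem:blocks}, this block must be $K_s$, which is chosen with probability $\bar\rho\varepsilon$.
In case (2), $i$ precedes $R$ in the initial list unless $g_0=g$.
If it does precede $R$, it can be overtaken only if $K_L$ is chosen in segment $g-1$, which again has probability $\bar\rho\varepsilon$.
In both cases,
\[
    \Pr[r_v=1]\le p:=\bar\rho\varepsilon+\frac1N.
\]

Now consider the voters for whom $g$ is the only active segment and the chosen block contains $j$ and ends in $R$.
Since $\mu'(\{0\})\ge1-\eta$, they form a fraction of the electorate that is at least
\[
    t:=(1-\eta)\bar\rho\Lambda\varepsilon.
\]
We may assume that $tn$ is an integer.
Each of these voters ranks only members of $R$ below $j$, so $d(v,j)=r_v+2\ge\frac52$.
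It follows that
\[
    \Top_t(d_j)\ge\frac{5t}2,\qquad
    \Top_t\bigl((d_j-d_i)_+\bigr)\ge2t,\qquad
    \Top_t(d_i)\le\frac{t+p}2.
\]
The rule therefore has fairness ratio at least $\frac{5t}{t+p}$ and excess ratio at least $\frac{4t}{t+p}$.

The number $\bar\rho$ and the finitely many possible values of $\varepsilon$ are positive and do not depend on $N$.
As $N\to\infty$, the ratio $t/p$ thus tends to $(1-\eta)\Lambda$, whichever candidates the rule selects.
Letting $\eta\to0$ and $\Lambda\to4$ gives the lower bounds $4$ and $\frac{16}5$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Deterministic tournament rules can be fairer than Copeland.
The Gap-Climbing rule has fairness ratio at most $4.6$ with pairwise comparisons and at most $4.2$ with rankings of $26$ candidates.
However, no fixed $k$ permits a ratio below $4$, so these rules cannot approach the full-ranking optimum for fairness as they do for distortion.
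For $k\ge26$, their optimal excess ratio is exactly $\frac{16}5$.

The exact optimal fairness ratio remains open.
For large $k$, the difference between $4$ and $4.2$ comes from inequality \eqref{eq:fair-excess}, which is not tight when the voters farthest from the alternative differ from those with the largest excess.
It is also open whether pairwise comparisons already achieve excess ratio $\frac{16}5$.
Finally, our lower bound uses many candidates, and it would be useful to know how quickly $k$ must grow with $m$ for the fairness ratio to approach $3$.

\section*{AI Use Statement}
This paper was written by an AI system.
None of its proofs relies on computer calculation.

\end{document}
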